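\documentclass[11pt,a4paper]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{quest}[theorem]{Question}

\title{Four tracks, three per vertex:\\ the local track number of planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The \emph{local track number} of a graph is the least $k$ such that its edges can be covered by interval subgraphs with no vertex in more than $k$ of them. Knauer and Ueckerdt asked whether its maximum over all planar graphs is $3$ or $4$. We show that it is $3$.

More strongly, the edges of every planar graph can be partitioned into four $K_4$-free interval graphs such that every vertex lies in at most three of them. All three constants are best possible. Thus a single cover attains the optimal global, local, and folded bounds for planar graphs. For planar graphs without $4$-cycles the same construction uses only three interval graphs.
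\end{abstract}

\section{Introduction}\label{sec:int}

Representing a graph by several intervals per vertex is a classical way to measure its distance from the class of interval graphs. In 1979 Trotter and Harary~\cite{Tro-79} defined the \emph{interval number} $i(H)$, for which all intervals lie on one line. Gy\'arf\'as and West~\cite{Gya-95} studied the \emph{track number} $t(H)$, the least number of interval graphs whose union is $H$. Knauer and Ueckerdt~\cite{Kna-16} recognized these as the folded and the global member of a family of three covering numbers. The member in between is the \emph{local track number} $t_\ell(H)$. It allows any number of interval graphs and counts how many of them contain a common vertex. See~\cite{Goe-25,Goe-26} for recent work on this framework.

For planar graphs two of the three parameters are understood. Scheinerman and West~\cite{Sch-83} found planar graphs with interval number $3$ and stated the matching upper bound. Gu\'egan, Knauer, Rollin, and Ueckerdt~\cite{Gue-21} discovered a flaw in the proof of that bound and gave a new proof. Gon\c{c}alves~\cite{Gon-07} showed that four caterpillar forests cover any planar graph, so $t(H)\leq 4$. Gon\c{c}alves and Ochem~\cite{Gon-09} constructed bipartite planar graphs with $t(H)=4$.

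It follows that the largest local track number of a planar graph is $3$ or $4$. This is the one undetermined entry in the table of results of Knauer and Ueckerdt~\cite[Table~1 and Question~19]{Kna-16}. They proved $t_\ell(H)\leq 3$ for planar graphs that are bipartite or have tree-width at most $3$, and expected the general answer to be $4$. The question is raised again in~\cite{Gue-21}, where already the case of $4$-connected triangulations is singled out as difficult. We settle it in the following strong form.

\begin{theorem}\label{thm:main}
The edges of every planar graph can be partitioned into four $K_4$-free interval graphs such that every vertex belongs to at most three of them.
\end{theorem}

Theorem~\ref{thm:main} contains both earlier bounds $i(H)\leq 3$ and $t(H)\leq 4$, and its proof uses neither. Table~\ref{table:1} shows the resulting picture.

\begin{table}[htb]
\centering
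\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|c|c|c|}
\hline
 & global, $t$ & local, $t_\ell$ & folded, $i$\\
\hline
outerplanar & $2$ \cite{Kos-99} & $2$ \cite{Kos-99,Kna-16} & $2$ \cite{Sch-83}\\
planar bipartite & $4$ \cite{Gon-07,Gon-09} & $3$ \cite{Kna-16} & $3$ \cite{Sch-83,Kna-16}\\
planar & $4$ \cite{Gon-07,Gon-09} & $\mathbf{3}$ (Corollary~\ref{cor:local}) & $3$ \cite{Sch-83,Gue-21}\\
\hline
\end{tabular}
\caption{Maximum covering numbers with respect to interval graphs.}
\label{table:1}
\end{table}

The proof cuts a plane graph in two along a set of edges that fits into one interval graph. Every vertex on the cut pays one interval, and both sides are then covered recursively. Several ingredients have predecessors. Reserving uncovered ends of intervals for later use is an idea of Scheinerman and West~\cite{Sch-83}, and the decorated paths below are close to the slugs of~\cite{Kna-16}. An induction with two distinguished adjacent vertices and reduced resources along a boundary is in the spirit of Thomassen's proof of $5$-choosability~\cite{Tho-94}. Repeatedly splitting a region that has two sides recalls Poh's partition of planar graphs into three linear forests~\cite{Poh-90}.

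The paper is organized as follows. Section~\ref{sec:covers} contains the definitions and two ways of building interval representations. Section~\ref{sec:cut} constructs the cuts. In Section~\ref{sec:results} we prove Theorem~\ref{thm:main} and derive its consequences, and Section~\ref{sec:fur} discusses larger input classes.

All graphs are finite and simple. After contracting edges we delete loops and all but one of any parallel edges. In a plane graph we keep the copy on the outer boundary, if there is one.

\section{Covers and Covering Numbers}\label{sec:covers}

A \emph{representation} of an interval graph assigns to each vertex a closed interval of positive length, so that two vertices are adjacent exactly if their intervals meet. A \emph{free end} of a vertex $v$ is an endpoint of its interval that lies in no other interval. (It is called a broken end in~\cite{Sch-83}.)

The numbers $t(H)$ and $t_\ell(H)$ refer to families of interval subgraphs of $H$, not necessarily induced or spanning, that together contain all edges of $H$. The first is the least size of such a family. The second is the least $k$ for which some such family contains every vertex at most $k$ times. Placing the representations side by side on one line shows
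\[
 i(H)\leq t_\ell(H)\leq t(H).
\]
We work with the following special covers.

\begin{definition}
A \emph{track cover} of a graph $G$ consists of four $K_4$-free interval subgraphs $I_1,\ldots,I_4$ of $G$, each with a fixed representation, whose edge sets partition $E(G)$. The indices $1,\ldots,4$ are the \emph{tracks}. A vertex \emph{uses} track $c$ if it belongs to $I_c$.
\end{definition}

The $I_c$ may be empty or disconnected. Deleting a vertex $v$ from all of them gives a track cover of $G-v$ in which the other vertices keep their free ends. So we may add auxiliary vertices and forget them afterwards.

Represented interval graphs on disjoint vertex sets can be placed on one track without losing free ends. The next lemma handles one common vertex.

\begin{lemma}\label{lem:glue}
Let $I$ and $I'$ be represented $K_4$-free interval graphs with $V(I)\cap V(I')=\{v\}$, and let $v$ have a free end in each. Then $I\cup I'$ is a $K_4$-free interval graph. It has a representation that retains all free ends except these two.
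\end{lemma}
\begin{proof}
We may treat the components not containing $v$ separately, so assume that $I$ and $I'$ are connected. A free end is then the leftmost or rightmost point of the representation. Reflect and translate so that the two given free ends are the same point, with $I$ to its left and $I'$ to its right. Now replace the two intervals of $v$ by their union. Every clique of $I\cup I'$ lies in $I$ or in $I'$.
\end{proof}

We call this operation \emph{gluing at $v$}. The graphs that we glue are all of one kind.

\begin{definition}
Let $S$ be a graph on vertices $s_1,\ldots,s_k$ in which every edge has the form $s_is_{i+1}$; some of these edges may be missing. A \emph{decorated path} with \emph{spine} $S$ arises from $S$ by adding pairwise non-adjacent vertices, each joined to one vertex of $S$ or to the two ends of an edge of $S$.
\end{definition}

\begin{lemma}\label{lem:decorated}
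A decorated path is a $K_4$-free interval graph. It has a representation in which $s_1$ and $s_k$ have free ends. If some vertex is adjacent to all other vertices, then there is also a representation in which this vertex has two free ends.
\end{lemma}
\begin{proof}
Represent $s_i$ by $[4i,4i+5]$ if $s_is_{i+1}$ is an edge, and by $[4i,4i+3]$ otherwise. Then $(4i+1,4i+3)$ meets only the interval of $s_i$. If $s_is_{i+1}$ is an edge, then $(4i+4,4i+5)$ meets only the intervals of $s_i$ and $s_{i+1}$. Place pairwise disjoint short intervals for the added vertices in these ranges. No point is covered four times. For the last assertion, extend the interval of the given vertex beyond all other intervals on both sides.
\end{proof}

\section{Cuts Covered by One Track}\label{sec:cut}

Call a pair of vertices \emph{bad} in a graph $G$ if they are non-adjacent and have at least two common neighbors in $G$. An interval graph has no induced $4$-cycle, so a bad pair can prevent us from covering all edges at both of its vertices on one track. The next lemma shows that, in our setting, there is no other obstacle.

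\begin{lemma}\label{lem:cut}
Let $H$ be a connected plane graph whose outer face is bounded by a $4$-cycle $axby$, and let $G=H-\{x,y\}$. Suppose that $x$ and $y$ are non-adjacent and have no common neighbor besides $a$ and $b$, and that $\{a,b\}$ is not bad in $G$.

Then $V(G)\setminus\{a,b\}$ has a partition into possibly empty sets $U$ and $W$ with the properties below. Here $F$ is the set of edges of $G$ that have an end in $\{a,b\}$ or join $U$ to $W$, and $\Gamma$ is the set of vertices in $U\cup W$ incident with an edge of $F$.
\begin{enumerate}[label=(\roman*)]
\item\label{cut:sides} $N(x)\subseteq U\cup\{a,b\}$ and $N(y)\subseteq W\cup\{a,b\}$.
\item\label{cut:track} $G$ has a $K_4$-free interval subgraph $T$ with $V(T)=\Gamma\cup\{a,b\}$ and $F\subseteq E(T)$, and $T$ has a representation in which $a$ and $b$ have free ends.
\item\label{cut:conn} $H[U\cup\{a,x,b\}]$ and $H[W\cup\{a,y,b\}]$ are connected.
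\end{enumerate}
\end{lemma}
\begin{proof}
Let $X=\{x_0,\ldots,x_m\}$ be the set of neighbors of $x$, numbered in their order around $x$ so that $x_0=a$ and $x_m=b$. We define \emph{arches} of two kinds.
\begin{itemize}
\item Every edge $x_ix_j$ is an arch.
\item Let $z\in V(G)\setminus X$ have at least two neighbors in $X$, and let $x_i$ and $x_j$ be those of smallest and largest index. If $x_i$ and $x_j$ are non-adjacent, then the path $x_izx_j$ is an arch with \emph{apex} $z$.
\end{itemize}
Distinct arches meet only in their ends. An arch $L$ forms a cycle with $x$; let $D(L)$ be the closed disk bounded by this cycle. It does not contain $y$. We note three facts, in which $L$ has ends $x_i,x_j$ with $i<j$.
\begin{enumerate}[label=(\Alph*)]
\item\label{f:index} The vertex $x_k$ lies in $D(L)$ if and only if $i\leq k\leq j$, and in its interior if and only if $i<k<j$.
\item\label{f:nest} If an arch $L'$ has a vertex in the interior of $D(L)$, then $D(L')\subsetneq D(L)$.
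\item\label{f:same} Two arches with the same ends have nested disks.
\end{enumerate}
Fact~\ref{f:index} follows from the order of the edges at $x$. For~\ref{f:nest}, note that an apex of $L'$ is not on the boundary of $D(L)$. Hence $L'$ cannot leave $D(L)$, and by~\ref{f:index} neither can the two edges joining its ends to $x$. For~\ref{f:same}, the two arches and $x_ixx_j$ are three internally disjoint paths with the same ends, and $x$ is on the outer face.

An arch is \emph{maximal} if its disk is inclusion-maximal. A vertex is \emph{hidden} if it lies in the interior of the disk of some arch, or equivalently of some maximal arch. The vertices $a$ and $b$ are not hidden. By~\ref{f:nest}, no vertex of a maximal arch is hidden. By~\ref{f:index}, the ends of a maximal arch are consecutive among the non-hidden vertices of $X$. By~\ref{f:same}, no two maximal arches have the same ends. Therefore the non-hidden vertices of $X$ together with the maximal arches form a spine $S$ with first vertex $a$ and last vertex $b$. We need two more facts.
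\begin{enumerate}[label=(\Alph*),start=4]
\item\label{f:apex} Every non-hidden apex belongs to $S$.
\item\label{f:edge} Every edge between two non-hidden vertices of $X$ belongs to $S$.
\end{enumerate}
For~\ref{f:apex}, if $D(L)\subsetneq D(L')$, then the apex of $L$ lies in $D(L')$ but not on its boundary, so it is hidden. For~\ref{f:edge}, take a maximal arch whose disk contains the edge. It has the same ends as the edge, because these are not hidden. As its ends are adjacent, it has no apex, and so it is the edge itself.

Let $U$ consist of $X\setminus\{a,b\}$ and all hidden vertices, and let $W=V(G)\setminus(U\cup\{a,b\})$. No vertex of $U$ is adjacent to $y$, so~\ref{cut:sides} holds. We claim that $S$ and the edges of $F$ form a decorated path with spine $S$.

First consider an edge of $F$ with both ends in $S$. It does not join two apexes, since the apexes in $S$ belong to $W$. If it joins two vertices of $X$, then it lies in $S$ by~\ref{f:edge}. Suppose it joins the apex $z$ of a maximal arch $x_izx_j$ to a vertex $x_k$. Then $i\leq k\leq j$ by the definition of arches, and $x_k$ is not hidden. So $k\in\{i,j\}$ and the edge lies in $S$.

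Now let $u\in V(G)\setminus V(S)$, and let $N_F(u)$ be the set of its neighbors along edges of $F$. We show that $N_F(u)$ is empty, a single vertex of $S$, or the pair of ends of an edge of $S$.

\begin{description}
\item[Case 1:] $u$ is hidden. Let $u$ lie in the interior of $D(L)$, where $L$ is maximal. All neighbors of $u$ lie in $D(L)$, and those in $N_F(u)$ belong to $W\cup\{a,b\}$. Thus $N_F(u)$ is contained in $L$, and its only possible elements are $a$, $b$, and the apex of $L$. The assertion can fail only if $L=azb$ and $u$ is adjacent to both $a$ and $b$. But then $\{a,b\}$ is bad.

\item[Case 2:] $u$ is not hidden. Then $u\in W$. It has no hidden neighbor, as otherwise it would lie on a maximal arch. Thus $N_F(u)=N(u)\cap X$, and these vertices are not hidden. Suppose there are at least two, and let $x_i$ and $x_j$ be the first and the last. By~\ref{f:apex} the vertex $u$ is not an apex, so $x_ix_j$ is an edge. This edge lies in $S$ by~\ref{f:edge}, and it hides every $x_k$ with $i<k<j$. Hence $N_F(u)=\{x_i,x_j\}$.
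\end{description}

This proves the claim. By Lemma~\ref{lem:decorated}, the subgraph of the decorated path induced by $\Gamma\cup\{a,b\}$ satisfies~\ref{cut:track}.

Finally, among all partitions satisfying~\ref{cut:sides} and~\ref{cut:track}, choose one with $|F|$ minimum. Suppose that $H[W\cup\{a,y,b\}]$ has a component $C$ not containing the path $ayb$. Move its vertices from $W$ to $U$. This preserves~\ref{cut:sides}. The set $F$ gains no edge and loses the edges between $C$ and the old set $U$. There is at least one such edge, because $H$ is connected and $x$ has no neighbor in $C$. Restricting $T$ to $a$, $b$, and the new set $\Gamma$ preserves~\ref{cut:track}, and this contradicts minimality. The argument for $H[U\cup\{a,x,b\}]$ is symmetric, so~\ref{cut:conn} holds.
\end{proof}

\section{Results}\label{sec:results}

\subsection{Planar Graphs}

For the induction we keep an edge $xy$ aside. It helps to imagine that the edges at $x$ and at $y$ are already covered by two stars on different tracks.

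\begin{definition}
Let $x,y$ be vertices of a graph $H$, and let $\sigma,\alpha$ be distinct tracks. A track cover of $H-\{x,y\}$ \emph{respects} $(x{:}\sigma,\,y{:}\alpha)$ if
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} no neighbor of $x$ uses $\sigma$, and no neighbor of $y$ uses $\alpha$;
\item\label{R2} every vertex $v$ uses at most $3-|N(v)\cap\{x,y\}|$ tracks.
\end{enumerate}
\end{definition}

In particular, a common neighbor of $x$ and $y$ uses at most one track.

\begin{proposition}\label{prop:induction}
Let $H$ be a planar graph, let $xy$ be an edge of $H$, and let $\sigma,\alpha,\delta$ be distinct tracks.
\begin{enumerate}[label=(\alph*)]
\item\label{p:a} $H-\{x,y\}$ has a track cover that respects $(x{:}\sigma,\,y{:}\alpha)$.
\item\label{p:b} If the outer face of some embedding of $H$ is bounded by a triangle $xya$, then there is such a cover in which $a$ has a free end on track $\delta$.
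\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $n=|V(H)|$. Both statements are trivial for $n\leq 3$, so let $n\geq 4$.

First, \ref{p:b} for $n$ vertices implies~\ref{p:a} for $n$ vertices. Indeed, adding edges at $x$ or $y$ only strengthens~\ref{R1} and~\ref{R2}. So we may assume that one of them, say $x$, has a further neighbor. In an embedding of $H$, let $a$ be the neighbor following $y$ around $x$. Draw, or redraw, the edge $ya$ closely along the path $yxa$, so that $xya$ bounds a face. Make this face the outer face and apply~\ref{p:b}.

It remains to prove~\ref{p:b}. We may assume that $H$ is connected. Otherwise apply~\ref{p:b} to the component containing the triangle, and apply~\ref{p:a} to the rest of $H$ together with a new disjoint edge. Both graphs have fewer than $n$ vertices.

Since $xy$ lies on the outer face, the triangles through $xy$ are nested. If $x$ and $y$ have a common neighbor other than $a$, let $b$ be the one for which the triangle $xyb$ has the largest interior. If not, insert an auxiliary vertex $b$ next to the edge $xy$, adjacent only to $x$ and $y$. Let $H_1$ be the part of the graph on and inside the cycle $axby$, and let $H_2$ be the part on and inside $xyb$. The graph $H_1$ is connected and has at most $n-3$ inner vertices. In $H_1$, the vertices $x$ and $y$ are non-adjacent and have no common neighbor besides $a$ and $b$. Put $G=H_1-\{x,y\}$.

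\medskip
\noindent\textbf{Claim.} $G$ has a track cover respecting $(x{:}\sigma,\,y{:}\alpha)$ in which $a$ has a free end on track $\delta$, and $b$ has a free end on some track $\delta'\notin\{\sigma,\alpha\}$.
\medskip

The claim implies~\ref{p:b}. Indeed, $H_2$ has fewer than $n$ vertices. So $H_2-\{x,y\}$ has a cover respecting $(x{:}\sigma,\,y{:}\alpha)$ in which $b$ has a free end on $\delta'$. The two covered graphs share only $b$, which uses only $\delta'$ in both covers. We glue at $b$ on track $\delta'$ and take disjoint unions on the other tracks.

We prove the claim by distinguishing cases.

\medskip
\noindent\textbf{Case 1: $\{a,b\}$ is not bad in $G$.}
Apply Lemma~\ref{lem:cut} to $H_1$, and place the resulting graph $T$ on track $\delta$.

Contract the connected set $W\cup\{a,y,b\}$ to a vertex $y'$, and delete the edges of $T$ inside $U$. The result is a planar graph on $|U|+2<n$ vertices, in which the neighbors of $y'$ are $x$ and the vertices of $\Gamma\cap U$. By~\ref{p:a}, the graph $G[U]-E(T)$ has a cover that respects $(x{:}\sigma,\,y'{:}\delta)$. Symmetrically, contracting $U\cup\{a,x,b\}$ to a vertex $x'$ gives a cover of $G[W]-E(T)$ that respects $(x'{:}\delta,\,y{:}\alpha)$.

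In these two covers every vertex of $\Gamma$ avoids $\delta$ and has one track to spare. Together with $T$ they therefore form a track cover of $G$. By Lemma~\ref{lem:cut}\ref{cut:sides} it respects $(x{:}\sigma,\,y{:}\alpha)$. The claim holds with $\delta'=\delta$.

\medskip
\noindent\textbf{Case 2: $\{a,b\}$ is bad in $G$.}
Now $b$ is not auxiliary, so $H_1$ has at most $n-4$ inner vertices. Let $\eta$ be the fourth track. We prove the claim with $\delta'=\eta$. Note that this goal is symmetric under exchanging $(a,\delta)$ with $(b,\eta)$.

Every common neighbor of $b$ and $y$ in $H_1$ is an inner vertex. Let $r$ be the one for which the triangle $byr$ has the largest interior. If there is none, insert an auxiliary vertex $r$ next to $by$, adjacent only to $b$ and $y$. In that event $\{a,r\}$ is not bad in $G$. In either event $r$ is not adjacent to $x$.

\medskip
\noindent\textbf{Case 2.1: $\{a,r\}$ is not bad in $G$.}
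Let $H_3$ be the part of $H_1$ on and inside the triangle $byr$. Delete the edge $by$ and the interior of this triangle from $H_1$. This leaves a connected plane graph $H'$ with outer cycle $axbry$. Contracting $xb$ to a vertex $\bar x$ gives a graph $H''$ with outer cycle $a\bar xry$. In $H''$ the vertices $\bar x$ and $y$ are non-adjacent, and by the choice of $r$ their only common neighbors are $a$ and $r$.

Hence Lemma~\ref{lem:cut} applies to $H''$, with $\bar x$ and $r$ in the roles of $x$ and $b$. Let $U,W,\Gamma,T$ be as it provides. Every inner vertex of $H'$ adjacent to $x$ or to $b$ lies in $U$. We use five pieces.
\begin{enumerate}[label=(\arabic*)]
\item The graph $T$ on track $\delta$, with free ends at $a$ and $r$.
\item A cover of $G[W]-E(T)$ respecting $(x'{:}\delta,\,y{:}\alpha)$. As in Case~1, it is obtained by contracting $U\cup\{a,\bar x,r\}$ in $H''$ to a vertex $x'$.
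\item A cover of $G[U\cup\{b\}]-E(T)$, obtained as follows. Draw edges $xy$ and $by$ in the outer face of $H'$ so that the new outer cycle is $xyb$. Contract the connected set $W\cup\{a,y,r\}$ to a vertex $y'$, and delete the edges of $T$ inside $U$. The outer cycle is now $xy'b$, and the neighbors of $y'$ are $x$, $b$, and the vertices of $\Gamma\cap U$. By~\ref{p:b} there is a cover respecting $(x{:}\sigma,\,y'{:}\delta)$ in which $b$ has a free end on $\eta$.
\item A cover of $H_3-\{b,y\}$ respecting $(b{:}\eta,\,y{:}\alpha)$ in which $r$ has a free end on $\delta$. It exists by~\ref{p:b}.
\item The star on track $\eta$ formed by the edges at $b$ in $H_3-y$, with two free ends at $b$.
\end{enumerate}
Each graph to which we applied induction has at most $(n-4)+3<n$ vertices. Every edge of $G$ lies in exactly one piece.

On track $\delta$, pieces (1) and (4) share the vertex $r$. On track $\eta$, pieces (3) and (5) share the vertex $b$. No other vertex occurs twice on a track, because $\Gamma$ avoids $\delta$ in (2) and (3), and the neighbors of $b$ avoid $\eta$ in (4). Glue at $r$ and at $b$. Then $a$ keeps its free end on $\delta$, and $b$ keeps one free end on $\eta$.

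The vertices $a$ and $b$ use one track each, and $r$ uses exactly $\delta$ and $\eta$. The vertices of $U\cup W$ satisfy~\ref{R1} and~\ref{R2} as in Case~1. An inner vertex of $H_3$ is not adjacent to $x$. It appears in (5) only if it is adjacent to $b$, in which case it has a track to spare in (4). So the cover respects $(x{:}\sigma,\,y{:}\alpha)$.

\medskip
\noindent\textbf{Case 2.2: $\{a,r\}$ is bad in $G$.}
Define $r'$ from $a$ and $y$ as $r$ was defined from $b$ and $y$. If $\{b,r'\}$ is not bad in $G$, then we are done by Case~2.1 and symmetry. So assume that both $\{a,r\}$ and $\{b,r'\}$ are bad. Then neither $r$ nor $r'$ is auxiliary. Moreover $r\neq r'$, since $a$ is adjacent to $r'$ but not to $r$.

In $G$, choose a common neighbor $v\neq r'$ of $a$ and $r$, and a common neighbor $v'\neq r$ of $b$ and $r'$. As $a$ and $b$ are non-adjacent, we have $v\neq b$ and $v'\neq a$. The vertex $r$ is adjacent to $b$, so it is not inside the triangle $ayr'$. Hence the edge $yr'$ comes between $ya$ and $yr$ around $y$. Consequently $r'$ lies inside the cycle $avry$, while $b$ lies outside. The path $r'v'b$ must meet this cycle, which forces $v'=v$. Thus $v$ is adjacent to $a$, $b$, and $r$.

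The edges $av$, $bv$, $rv$, $rb$, $ry$ divide $H_1$ into four regions, bounded by the cycles
\[
 axbv,\qquad avry,\qquad brv,\qquad byr .
\]
Let $V_1,V_2,V_3,V_4$ be the sets of vertices inside these cycles, in this order. By Lemma~\ref{lem:decorated} we have the following three pieces.
\begin{enumerate}[label=(\arabic*)]
\item On track $\delta$: the edge $av$ and all edges from $\{a,v\}$ to $V_1\cup V_2$, with free ends at $a$ and $v$.
\item On track $\eta$: the triangle $brv$ and all edges from $b$ to $V_3\cup V_4$, with two free ends at $b$.
\item On track $\sigma$: the vertex $r$ and all edges from $r$ to $V_3$, with two free ends at $r$.
\end{enumerate}
In the first two regions contract $av$ to a vertex $w$. Now each of the four regions is a plane graph with an outer triangle and fewer than $n$ vertices. So~\ref{p:b} yields four more pieces.
\begin{center}
\renewcommand{\arraystretch}{1.15}
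\begin{tabular}{c|c|c|c|c}
piece & outer triangle & cover of & respecting & free end\\
\hline
(4) & $xwb$ & $G[V_1\cup\{b\}]$ & $(x{:}\sigma,\,w{:}\delta)$ & $b$ on $\eta$\\
(5) & $wyr$ & $G[V_2\cup\{r\}]$ & $(w{:}\delta,\,y{:}\alpha)$ & $r$ on $\sigma$\\
(6) & $brv$ & $G[V_3\cup\{v\}]$ & $(b{:}\eta,\,r{:}\sigma)$ & $v$ on $\delta$\\
(7) & $byr$ & $G[V_4\cup\{r\}]$ & $(b{:}\eta,\,y{:}\alpha)$ & $r$ on $\sigma$
\end{tabular}
\end{center}
Since $ab$ and $ar$ are not edges, every edge of $G$ lies in exactly one of the seven pieces. In each of (4)--(7), the vertex in the last column uses only the track listed there. Whenever a vertex of some $V_j$ appears in one of (1)--(3), it avoids the track of that piece in its own region and has a track to spare for it.

Hence the only vertices that occur more than once on a track are $v$ on $\delta$, $b$ on $\eta$, and $r$ on $\sigma$. Glue (1) and (6) at $v$, and glue (2) and (4) at $b$. Glue (5) and (7) to the two free ends of $r$ in (3). Then $a$ keeps its free end on $\delta$, and $b$ keeps one free end on $\eta$.

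The vertices $a$ and $b$ use one track each. The vertex $v$ uses $\delta$ and $\eta$ and is adjacent to at most one of $x,y$. The vertex $r$ uses $\sigma$ and $\eta$ and is not adjacent to $x$. All other neighbors of $x$ in $G$ lie in $V_1$, and all other neighbors of $y$ in $G$ lie in $V_2\cup V_4$. These satisfy~\ref{R1} and~\ref{R2} by (4), (5), and (7), and every remaining vertex uses at most three tracks. So the cover respects $(x{:}\sigma,\,y{:}\alpha)$, which proves the claim and the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Add a disjoint edge $xy$ to the given planar graph and apply Proposition~\ref{prop:induction}\ref{p:a}.
\end{proof}

\begin{corollary}\label{cor:local}
The maximum local track number of a planar graph is $3$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:main} gives the upper bound. For the lower bound, $t_\ell(H)\geq i(H)$, and there are planar graphs with $i(H)\geq 3$~\cite{Sch-83}. One example is $K_{2,9}$ with a pendant vertex attached to each vertex of the larger class~\cite[Theorem~15]{Kna-16}.
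\end{proof}

The other two constants in Theorem~\ref{thm:main} are optimal as well. Four interval graphs are needed for the planar graphs of track number $4$ in~\cite{Gon-09}. Also, $K_4$-free cannot be replaced by triangle-free. Indeed, some planar graphs require four intervals for a vertex if no point of the line may be covered three times~\cite{Sch-83}; see also~\cite[Theorem~17]{Kna-16}.

\subsection{Planar Graphs without Short Cycles}

A triangle-free interval graph is a caterpillar forest. So Theorem~\ref{thm:main} has the following consequence.

\begin{corollary}
The edges of every triangle-free planar graph can be partitioned into four caterpillar forests such that every vertex belongs to at most three of them.
\end{corollary}

The fourth track entered the proof only through bad pairs. This gives a better global bound when $4$-cycles are excluded.

\begin{corollary}
Every planar graph without a cycle of length $4$ has track number at most $3$. In particular, the edges of every planar graph of girth at least $5$ can be partitioned into three caterpillar forests.
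\end{corollary}
\begin{proof}
Follow the proof of Proposition~\ref{prop:induction} under the extra assumption that $H-\{x,y\}$ has no $4$-cycle. The assumption is inherited, because each recursive step covers a subgraph of $H-\{x,y\}$, possibly with an isolated auxiliary vertex. A bad pair lies on a $4$-cycle, so Case~2 never occurs. All remaining steps use only the tracks $\sigma,\alpha,\delta$, provided that each application of~\ref{p:a} takes its third track from this set.
\end{proof}

\section{Concluding remarks}\label{sec:fur}

With Corollary~\ref{cor:local}, every entry in the table of Knauer and Ueckerdt is determined. The maximum local and folded covering numbers agree for each pair of an input class and a covering class listed there.

Theorem~\ref{thm:main} does not extend to graphs without a $K_5$-minor, since there are graphs of tree-width $3$ with interval number $4$~\cite[Theorem~15]{Kna-16}. Other surfaces are a more promising direction. A graph on the projective plane or the torus has pseudoarboricity at most $3$ by Euler's formula. It therefore has local track number at most $4$ by~\cite[Theorem~9]{Kna-16}. Our cuts rely on the fact that an arch bounds a disk, so they do not apply directly.

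\begin{quest}
Does every graph that embeds in the projective plane or in the torus have local track number at most $3$?
\end{quest}

\end{document}
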